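# Deterministic Fairness in the $k$-Server Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how evenly the cost of the $k$-server problem can be shared among the servers. Daneshvaramoli et al. gave fair algorithms offline, and online with randomization against an oblivious adversary. They asked whether a deterministic online algorithm can be fair and $O(k)$-competitive on general metrics. We achieve this up to a polylogarithmic factor. We turn any randomized algorithm into a deterministic one in which each server pays $O(\log^{10}k)$ times the randomized algorithm's expected cost, plus a constant, and any two servers' costs differ by a constant. With the recent $O(\log^2k)$-competitive randomized algorithm, each server pays $O(\log^{12}k)\cdot\mathrm{OPT}+O(1)$ on every bounded metric space. The previous factor was $k$, and we show that factor $1$ is impossible. Offline, we show that each server need only pay $\mathrm{OPT}/k$ plus three times the diameter, which is optimal up to the constant.

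## 1 Introduction

In the $k$-server problem [MMS88], $k$ servers move in a metric space to serve requests that arrive one at a time. No deterministic algorithm has competitive ratio below $k$ [MMS88]. The work function algorithm (WFA) has ratio $2k-1$ [KP95], and a recent preprint improves this to $k$ [CKZ26]. With randomization, the ratio is $\Omega(\log^2k)$ on some metrics [BCR23] and $O(\log^2k\log n)$ on $n$-point metrics [BCLLM18]. A recent preprint obtains $O(\log^2k)$ on all metrics [OAI26].

**Fairness for $k$-server.** Daneshvaramoli, Hajiesmaili, Kamali, Karisani and Musco [DHKKM26] call an algorithm $(\alpha,\beta)$-fair if every server pays at most $\alpha/k$ times the total cost, plus $\beta$. Let $D$ be the diameter of the space. Offline, they obtain $\alpha=1+\varepsilon$ and $\beta=O(D\log k/\varepsilon)$ at extra cost $O(kD\log k/\varepsilon)$. Online, they obtain fairness against an oblivious adversary by permuting the servers at random.

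Their deterministic results cover lines, uniform metrics, spaces with $k+1$ points, and two servers on a tree. They show that Double Coverage can make one server pay $\Omega(k\cdot\mathrm{OPT})$ on a tree. They ask for a deterministic $O(k)$-competitive algorithm on general metrics with $\alpha=O(1)$ and $\beta$ depending only on $k$ and $D$.

To our knowledge, only the immediate bounds were known in this generality. Each server of WFA pays at most $k\cdot\mathrm{OPT}+O(1)$, and equalizing costs with idle moves gives a fair algorithm of ratio $k^2$. The obstacle is that an adaptive adversary can send work to an overloaded server wherever that server goes.

### 1.1 Our Contributions

#### 1.1.1 Offline Fairness

We first remove both $\varepsilon$ and $\log k$ from the offline theorem of [DHKKM26].

**Theorem 1.** *Every request sequence has an offline solution in which each server pays at most $\mathrm{OPT}/k+3D$ and the total cost is at most $\mathrm{OPT}+2(k-1)D$. It can be computed in polynomial time. Both additive terms are optimal up to constant factors.*

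**Proof overview.** We use the suffix exchanges of [DHKKM26]. Each exchange fixes one server's load for good, as in McNaughton's scheduling rule [McN59].

#### 1.1.2 Deterministic Online Fairness

Our main result has no dependence on the number of points or the aspect ratio.

**Theorem 2.** *Let $A$ be a randomized online $k$-server algorithm on a metric space of diameter $D$. There is a deterministic online algorithm whose server costs satisfy, on every sequence $\sigma$ and for all $i,j$,*
$$c_i\le O(\log^{10}k)\cdot\mathbb E[\mathrm{cost}(A,\sigma)]+\beta,\qquad |c_i-c_j|\le\beta,$$
*where $\beta=O(k^2D\log^5k)$.*

**Corollary 3.** *On every metric space of diameter $D$, there is a deterministic online algorithm that is $(1,\beta)$-fair and in which each server pays $O(\log^{12}k)\cdot\mathrm{OPT}+\beta$, where $\beta=O(k^2D\log^5k)$. In particular, it is $O(k\log^{12}k)$-competitive.*

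The corollary uses [OAI26]. Using [BCLLM18] instead gives the factor $O(\log^{12}k\log n)$ on $n$-point metrics, with a metric-dependent additive constant.

For the objective $\max_i c_i$, the optimum is $\mathrm{OPT}/k+O(D)$ by Theorem 1. The optimal deterministic ratio for this objective therefore lies between $k$ and $O(k\log^{12}k)$.

**Proof overview.** It suffices to handle a fixed priority order, with the first $j$ servers paying about $j\cdot\mathbb E[\mathrm{cost}(A)]$ together for every $j$. We run WFA and use the probabilities of $A$ to decide when to overrule it.

Suppose WFA wants to move a high-priority server. If the server is isolated and $A$ almost certainly covers a point near it, we send WFA a fake request at that point. These requests are cheap offline, because $A$ covers them with half a server of extra mass. Otherwise a neighbor goes in its place, and we charge the exchange to $A$. A separate procedure keeps high-priority servers from crowding together, so that neighbors remain available.

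Fractional solutions with $k+\varepsilon$ servers appear in [BCLLM18]. The separate procedure uses ball growing [Awe85], as in metric Ramsey decompositions [Bar21], and density thresholds that loosen with depth [IKR81]. The derandomization of [BBKTW94] does not apply directly, since it starts from a guarantee against adaptive adversaries.

#### 1.1.3 Limits of Deterministic Fairness

Since WFA pays $k\cdot\mathrm{OPT}+O(1)$ in total, one might hope that each server can pay $\mathrm{OPT}+O(1)$. This is false.

**Theorem 4.** *For $k=2$ on the cycle with $1000$ points, no deterministic online algorithm satisfies $\max_i c_i\le1.03\cdot\mathrm{OPT}+\beta$ for a constant $\beta$. Hence none is both $2$-competitive and $(1.03,\beta)$-fair.*

We do not determine whether a constant factor is achievable, so the question of [DHKKM26] remains open in its exact form.

### 1.2 Roadmap

Section 2 fixes notation. Sections 3, 4 and 5 prove Theorems 1, 2 and 4. Appendix A proves the lemma that keeps servers apart.

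## 2 Problem Setup and $(\alpha,\beta)$-Fairness

Throughout, $k\ge2$ and $(M,d)$ has finite diameter $D>0$. The requests are $\sigma_1,\sigma_2,\dots$, the distance traveled by server $i$ is $c_i$, and $\mathrm{OPT}$ is the optimal offline total cost. An algorithm is *$(\alpha,\beta)$-fair* if $c_i\le\frac\alpha k\sum_jc_j+\beta$ for all $i$ and all inputs.

As in [DHKKM26], several servers may move in one step. An algorithm is *lazy* if it designates one server per request and moves only that server, choosing one already at the request when possible. Postponing moves makes any algorithm lazy without increasing any $c_i$.

**Fact 1** [CKZ26]. *WFA, implemented lazily, pays at most $k\cdot\mathrm{OPT}+k^2D$.*

We only need the bound $O(k\cdot\mathrm{OPT}+k^2D)$, which already follows from [KP95].

**Fact 2** [OAI26]. *On every metric space with more than $k$ points, and from any $k$ distinct starting points, some randomized online algorithm has expected cost $O(\log^2k)\cdot\mathrm{OPT}$ on every fixed sequence.*

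The *matching distance* between two equally long lists of points is the minimum cost of a perfect matching. We use three consequences of the triangle inequality.

- A minimum matching can be chosen to contain any given disjoint pairs at distance zero.
- Moving a point by $x$ changes the matching distance by at most $x$.
- Moving a point onto its partner in a minimum matching lowers the matching distance by the distance moved.

## 3 A Fair Offline Algorithm

**Proof of Theorem 1.** Start from an optimal solution for the $T$ requests, and put $m=\mathrm{OPT}/k$. We keep a set of unfinished servers, initially all of them, whose average cost is at most $m$. If none of them pays more than $m+2D$, we stop.

Otherwise choose unfinished servers $i,j$ with $c_i>m+2D$ and $c_j\le m$. Let $c_i(z)$ and $c_j(z)$ be their costs up to time $z$, and put
$$r(z)=c_j(z)+c_i-c_i(z).$$
Then $r(0)>m+2D$ and $r(T)\le m$, and $r$ falls by at most $D$ per step. So $m+D<r(z)\le m+2D$ for some $z$.

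Exchange the two routes after time $z$. Server $j$ now pays at most $r(z)+D\le m+3D$, and we declare it finished. Server $i$ pays at most $c_i+c_j-r(z)+D<c_i+c_j-m$, so the unfinished average stays at most $m$. There are at most $k-1$ exchanges, each adding at most $2D$. An optimal solution is computable in polynomial time by minimum-cost flow.

For optimality, a single request at distance $D$ from all servers forces an additive term $(1-1/k)D$ per server. Next, start all servers at distance $D\ge2$ from $T$ points at mutual distance $1$, and request each point once. For large $T$, a bound of $\mathrm{OPT}/k+O(D)$ per server forces all $k$ servers to be used. This costs at least $\mathrm{OPT}+(k-1)(D-1)$. ∎

## 4 A Fair Deterministic Online Algorithm

We take $A$ to be lazy. Our algorithm never samples from $A$. It only uses probabilities determined by the requests seen so far.

### 4.1 From Priorities to Fairness

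**Proposition 5.** *There is a deterministic procedure that can be started at any request, from any configuration, and with any ordering of the servers, with the following guarantee. At all times and for every $j$, the first $j$ servers have together traveled at most $j(\mu F+\nu)$. Here $F$ is the expected cost of $A$ on the requests served since the start, $\mu=O(\log^{10}k)$, and $D\le\nu=O(kD\log^4k)$. Each server moves at most once per request.*

**Proof of Theorem 2.** Put $B=2k\nu$ and work in epochs. Each epoch runs Proposition 5 with the servers ordered by decreasing cost so far. It ends once some server has traveled $B$ within it.

At the end of an epoch, servers make idle round trips, of length between $2D/3$ and $2D$, until each has cost at least $\max_ic_i-4B\ln k-2D$. Thus any two costs always differ by $O(B\log k)$.

We use the exponential potential $\Phi=\sum_ie^{c_i/2B}$. Consider an epoch in which $A$ has expected cost $F$ and server $i$ travels $x_i\le2B$ before the round trips. Then $e^{x_i/2B}\le1+x_i/B$. The terms of $\Phi$ are nonincreasing in the chosen order, so summation by parts shows that $\Phi$ grows by a factor of at most $1+(\mu F+\nu)/B$.

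A server that makes a round trip ends at least $4B\ln k$ below the maximum. The round trips therefore multiply $\Phi$ by at most $1+1/k$.

In a completed epoch $B\le k(\mu F+\nu)$, so $\mu F\ge\nu=B/2k$. Both factors are then at most $e^{2\mu F/B}$. The unfinished epoch contributes at most $e^{1+\mu F/B}$. Hence
$$c_i\le2B\ln\Phi\le8\mu\,\mathbb E[\mathrm{cost}(A,\sigma)]+2B(1+\ln k).\qquad∎$$

**Proof of Corollary 3.** If $|M|\le k$, cover all points. Otherwise apply Theorem 2 to Fact 2, starting $A$ at distinct points. This changes $\mathrm{OPT}$ by at most $kD$, and our construction does not depend on where $A$ starts. ∎

### 4.2 Tracks and Tokens

The procedure moves $k$ virtual servers called *tracks*. High-priority servers are represented by *tokens*, which sit on tracks and move with them. Distinct tracks may be at the same point. The next lemma is proved in Appendix A.

**Lemma 6.** *Let $1\le h\le k/2$. In each round, an adversary moves the $k$ tracks and puts each of $h$ tokens on some track. An algorithm must then move the tokens onto distinct tracks. Let $W$ be the total movement of the tracks. Let $V$ be the total displacement of tokens by the adversary, including displacement with their tracks. There is a deterministic online algorithm that moves the tokens a total distance*
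$$O(\log^4k)\cdot(hW/k+V+hD).$$

Let $L$ be the least integer with $4^L>k/2$. Put $j_s=4^s$ for $0\le s<L$, and put $j_L=k$ and $j_{-1}=0$. For each $s<L$ we have $j_s$ tokens of *class* $s$ and a threshold
$$\theta_s=\epsilon/j_s,\qquad\epsilon=c/\log^5k,$$
where $c$ is a small absolute constant. The class of a track is the smallest class of a token on it, or $L$ if it carries none.

### 4.3 The Algorithm

Number the requests of the current run $1,2,\dots$, and let $\Delta_t$ be the expected cost of $A$ on request $t$.

If the server that $A$ designates for request $\tau$ is next designated for $\tau'$, it runs the *leg* $(\tau,\tau')$. The *leak* of $\tau$ at time $t$ is the total probability of the legs $(\tau,\tau')$ with $\tau'\le t$. If the leak is at most $\theta$, then $A$ covers $\sigma_\tau$ with probability at least $1-\theta$. Let $\delta(\tau)$ be the expected length of the leg out of $\tau$ during the run, counting zero if there is none. Then $\sum_\tau\delta(\tau)\le F$.

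Suppose the leak of $\tau$ exceeds $\theta$. List its legs so far in order of their end times, and take the minimal suffix of probability at least $\theta$. The *$\theta$-successor* of $\tau$ is the end of a shortest leg in this suffix. It lies within distance $\delta(\tau)/\theta$ of $\sigma_\tau$.

Each track is located at a past request, its *anchor*, and has accounts $b_0,\dots,b_L$. To *renew* a track at time $t$, we move it to $\sigma_t$, make $t$ its anchor, and empty its accounts. All tracks start anchored at request $1$ with empty accounts, which counts as a renewal. We also simulate a copy of WFA.

**Algorithm 1 (serving request $t$).**

1. Each track adds $\Delta_t$ to $b_s$, where $s$ is its class. If it is within distance $72(L+1)b_s$ of $\sigma_t$, renew it.
2. Mark all tracks unpinned. While no track is at $\sigma_t$:
   - Cyclically request from WFA the point $\sigma_t$ and the positions of the pinned tracks, until it covers them all.
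   - Take a minimum matching between the tracks and WFA's servers in which pinned tracks are matched at distance zero. Let $a$ be the partner of a server at $\sigma_t$.
   - If $a$ has class $L$, renew it. Otherwise *test* it, as described below.
3. For each $s<L$, use Lemma 6 to put the class-$s$ tokens on distinct tracks. Call this set of tracks $T_s$, and let $T_L$ be the set of all tracks.
4. For $s=0,\dots,L$, take a minimum matching between the first $j_s$ real servers and $T_s$. Choose it so that any server already placed in this step on a track of $T_s$ is matched to that track. Place servers $j_{s-1}+1,\dots,j_s$ on their partners.

**The test.** Let $a$ have class $s$ and position $x$, and let $g$ be its distance to the nearest other track.

The *trail* of $a$ starts at its anchor. If the anchor has leak at most $2\theta_s$, the trail ends there. Otherwise it follows $\theta_s$-successors until it reaches a request of leak at most $\theta_s$.

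- If the whole trail is at distance less than $g/6$ from $x$, move $a$ to the last request of the trail. Make that request its anchor, and *pin* $a$.
- Otherwise, move all tokens of $a$ to a nearest other track, and renew $a$.

The *size* $\lambda$ of the test is the smaller of $g/6$ and the largest distance from $x$ to a request of the trail. A test moves tokens by at most $6\lambda$, and pinning moves the track by at most $\lambda$.

**Correctness.** Pinned tracks occupy distinct points. There are fewer than $k$ of them, since there are at most $2k/3$ tokens. Cycling through at most $k$ points has bounded offline cost, so WFA eventually covers them all. The track $a$ is never a pinned one, and each iteration either pins it or ends the loop. After Step 4 the real servers occupy all $k$ tracks, so the request is served.

### 4.4 The Cost of the Tests

Put $X=F\log k/\epsilon=O(F\log^6k)$.

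**Lemma 7.** *The total size $\Lambda_s$ of all tests of class at most $s$ is $O(j_sX)$.*

**Proof.** Call a test *proper* if its trail has more than one request. Other tests have size zero. A track is *$s$-reset* when it is renewed or undergoes a proper test of class at least $s$. Between $s$-resets, it moves only by being pinned in tests of class less than $s$.

We first show the following by induction over time.

> $(\ast)$ Suppose the last $s$-reset of a track was at time $T$. Then its anchor is later than $T$, or had leak at most $\theta_s$ at time $T$. In a test of class $s$, all further requests of its trail are later than $T$.

The second assertion follows from the first. Indeed, if the leak of the anchor has grown from at most $\theta_s$ to more than $2\theta_s$, then the suffix defining its successor consists of legs ending after $T$.

The first assertion holds at a reset, because the thresholds decrease with the class. Afterwards the anchor changes only in proper tests of a class $s'<s$. Every $s$-reset is also an $s'$-reset, so $(\ast)$ for $s'$ shows that the new anchor is later than $T$.

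Now consider a test of class $s$ and size $\lambda>0$, of a track at position $x$ that was last $s$-reset at time $T$. If the track has traveled at least $\lambda$ since that reset, charge the test to this travel. The test is itself an $s$-reset, so these charges total at most $\Lambda_{s-1}$, where $\Lambda_{-1}=0$. From now on assume that the track has stayed within distance $\lambda$ of $x$ since the reset.

Cut the trail at its first request at distance at least $\lambda$ from $x$. A step from $\tau$ to $\tau'$ *covers* the radii between $d(x,\sigma_\tau)$ and $\min\{\lambda,d(x,\sigma_{\tau'})\}$. Together the steps cover $[0,\lambda]$. Call a step *long* if its length is at least $\varrho=\lambda/(24k)$.

*Long steps cover at least half of $[0,\lambda]$.* Suppose not. Choose a maximal set of starting requests of steps whose distances from $x$ differ pairwise by at least $\varrho$. Every radius covered by a short step is within $2\varrho$ of a chosen distance, so more than $3k$ requests are chosen. By $(\ast)$, at least $2k$ of them are later than $T$. They are pairwise at least $\varrho$ apart and lie within $\lambda$ of $x$.

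In every outcome of $A$, at least $k$ of these requests are served by a server that served an earlier one. Between two consecutive such visits, that server runs legs of total length at least $\varrho$ that end in the ball $B(x,2\lambda)$. This also holds if it leaves the ball, since the way back has length at least $\lambda$. So the requests $t'>T$ in this ball satisfy $\sum\Delta_{t'}\ge k\varrho=\lambda/24$.

Some account of the track received at least $\lambda/(24(L+1))$ from these requests. At the last of those deposits, the track was within $3\lambda$ of the request, so Step 1 renewed it. This contradicts the choice of $T$.

We may therefore pay for $\lambda/2$ by charging $\min\{\lambda,\delta(\tau)/\theta_s\}$ to the start $\tau$ of each long step. A request $\tau$ is charged only by tests with $\lambda\le24k\,\delta(\tau)/\theta_s$.

*Each request is charged by at most one class-$s$ test in each dyadic range of sizes.* Suppose $\tau$ is charged by two such tests, in order, of tracks $a_1,a_2$ and sizes $\lambda_1,\lambda_2$. At the first test, the leak of $\tau$ exceeds $\theta_s$. By $(\ast)$, the last $s$-reset of $a_2$ before the second test precedes the first test. Hence $a_2\ne a_1$.

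Each track is within $\lambda_i$ of $\sigma_\tau$ at its own test, and $a_2$ moves less than $\lambda_2$ between the tests. So at the first test, the two tracks are within $\lambda_1+2\lambda_2<5\lambda_1$ of each other. This contradicts $g\ge6\lambda_1$.

Summing over dyadic ranges, $\tau$ is charged $O(\log k)\,\delta(\tau)/\theta_s$ in total. Thus $\Lambda_s\le2\Lambda_{s-1}+O(j_sX)$, and the lemma follows from $j_s=4^s$. ∎

### 4.5 Proof of Proposition 5

Let $W$ be the total movement of the tracks, and let $Y_s$ be that of the class-$s$ tokens.

**Tokens.** At most $j_s$ tracks have class $s$ at any time. Step 1 therefore moves class-$s$ tracks by at most $72(L+1)j_sF=O(j_sX)$ in total. A class-$s$ token always lies on a track of class at most $s$, and a track that moves or is tested carries at most one such token. By Lemma 7, Steps 1 and 2 move these tokens by $O(j_sX)$. Lemma 6 gives
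$$Y_s=O(\log^4k)\cdot j_s\,(W/k+X+D).\tag{1}$$

**Fake requests.** Let $\mathrm{OPT}'$ be the optimum for the sequence given to WFA. Take the expected configuration of $A$, and attach extra mass $2\theta_s$ to each class-$s$ token.

This fractional solution has mass at least $1$ at every point requested from WFA. For $\sigma_t$ this is clear. A track pinned in a class-$s$ test carries a class-$s$ token, and its anchor has leak at most $2\theta_s$. The total mass is $k+2\epsilon L\le k+\frac12$, and the cost is at most $F+2\sum_s\theta_sY_s$.

View this solution as a flow in the time-expanded network, with free starting points and lower bound $1$ at each request. The flows of value between $k$ and $k+1$ form an integral polytope. Our flow is thus a convex combination of integral flows, with weight at least $1/2$ on those of value $k$. Hence
$$\mathrm{OPT}'\le2F+4\sum_s\theta_sY_s+kD.\tag{2}$$

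**Tracks.** Step 1 and pinning move the tracks by $O(kX)$ in total. Each renewal in Step 2 lowers the matching distance between the tracks and WFA's servers by the distance moved. So $W\le O(kX)+\mathrm{cost}(\mathrm{WFA})+kD$. By Fact 1, (2) and (1),
$$W/k=O(X+kD)+O(\epsilon L\log^4k)\,(W/k+X+D).$$
For small enough $c$, the last coefficient is at most $1/2$. So $W/k=O(X+kD)$.

Put $Z=(X+kD)\log^4k$ and $Y_L=W$. Then $Y_s=O(j_sZ)$ for all $s\le L$.

**Real servers.** Let $C_s$ be the total movement of the first $j_s$ servers, with $C_{-1}=0$. Consider their matching distance to $T_s$. It starts at most $j_sD$ and increases by at most $Y_s+C_{s-1}$ in total. It decreases by the movement of servers $j_{s-1}+1,\dots,j_s$. Therefore
$$C_s\le2C_{s-1}+Y_s+j_sD,$$
which gives $C_s=O(j_sZ)$. Every $j\le k$ satisfies $j\le j_s\le8j$ for some $s$, and $Z=O(F\log^{10}k+kD\log^4k)$. ∎

## 5 Limits of Deterministic Online Fairness

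**Proof of Theorem 4.** Suppose a lazy algorithm satisfies the bound. Call $2c_1+c_2$ its *weighted cost*. To *force* a pair of points, request them alternately until both are covered. This ends because the algorithm is competitive.

We build the requests together with an offline solution. A phase begins with both solutions on the same two adjacent points.

1. Move one point of the pair away from the other until their distance is $100$, and force the pair. The offline cost is $99$, and the weighted cost is at least $99$.
2. Move the point under server 1 a further $300$ away, and force the pair. The offline cost is $300$. Either server 1 travels at least $300$, or servers 1 and 2 travel at least $100$ and $400$. The weighted cost is at least $600$.
3. Let servers 1 and 2 be at $p$ and $q$, and let $p'$ be the neighbor of $p$ farther from $q$. Request $p',p,p',\dots$ until server 2 moves, and let $x$ be the number of moves of server 1. The weighted cost is at least $2x+400$, and the algorithm now covers $p$ and $p'$.
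   - If $x\ge700$, the offline solution moves from $q$ to $p'$ at the start of this step, paying $401$. The phase ends.
   - If $x<700$, force $\{p,q\}$, which adds weighted cost at least $400$, and repeat Step 3. The offline solution keeps a server at $q$ and pays at most $x+2$.

Each execution of Step 3 with $x<700$ has ratio at least $(2x+800)/(x+2)>3.12$. The rest of a completed phase has ratio at least $2499/800>3.12$. So the weighted cost is at least $3.12$ times the cost of our offline solution, minus a constant, and the latter cost tends to infinity. This contradicts $2c_1+c_2\le3.09\cdot\mathrm{OPT}+3\beta$. ∎

## 6 Conclusion

Deterministic fairness costs at most a polylogarithmic factor in the competitive ratio on every bounded metric space, and it is not always free. The main remaining question is whether each server can pay $O(\mathrm{OPT})+O(1)$. Our method cannot give this as it stands, since it compares with a randomized algorithm, whose ratio is $\Omega(\log^2k)$ on some metrics. We have not optimized the exponents, and we make no claim about the running time of the online algorithm.

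## Appendix A: Proof of Lemma 6

The case $h=1$ is trivial, so assume $h\ge2$.

We first separate the tracks. In round $t$, replace the position $x$ of track $a$ by $(x,2^{-t}De_a)\in M\times\mathbb R^k$, adding the $\ell_1$ distance to $d$. This increases $W$ by at most $kD$ and $V$ by $O(hD)$, and the diameter becomes at most $3D$. Positions taken by different tracks up to round $t$ are now at least $2^{-t}D$ apart. Put
$$n=\frac k{2h},\quad\kappa=\frac1{200},\quad\eta=\frac1{20\ln k},\quad\xi=\frac\eta{2400},\quad\gamma=\frac{\kappa\xi}{16\ln k}.$$

### A.1 Cells

We maintain a rooted tree of *cells*. A cell $v$ has a set of member tracks, which can only shrink, of initial size $N_v$. At depth $i$, its *capacity* and *weight* are
$$q_v=\lceil\zeta_iN_v/n\rceil,\qquad w_v=nq_v,\qquad\text{where }\zeta_i=\tfrac12(1-2\eta)^{-i}.$$
The root has all tracks as members and has capacity $h$. A child will have less than $3/4$ of its parent's initial size, so the depth is at most $\log_{4/3}k$ and $\zeta_i\le1$.

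A cell is a *leaf* if $q_v=1$, and *inner* otherwise. Always $N_v\le2w_v$. Inner cells satisfy $N_v\ge2$ and $w_v\le2N_v$.

An inner cell $v$ has $N_v$ *reference points*. These are the positions of its members, together with the last positions that former members had as members. Let $\phi_v(y)$ be the average distance from $y$ to its $\lceil3N_v/4\rceil$ nearest reference points. This function has three properties.

- **(P1)** It is positive and $1$-Lipschitz. It changes by at most $4/(3N_v)$ times the total movement of the reference points.
- **(P2)** $d(y,y')\le\frac32(\phi_v(y)+\phi_v(y'))$. Indeed, the two sets of nearest points share at least two thirds of their elements, and we average the triangle inequality over these.
- **(P3)** Fewer than $3N_v/4$ reference points are at distance less than $\phi_v(y)$ from $y$.

**Records.** An inner cell $v$ keeps a *current record* $(y_a,r_a)$ for each member $a$. When the record is made, $y_a$ is the position of $a$ and $r_a=\phi_v(y_a)$. The record *expires*, and is replaced by a new one, when $a$ is farther than $\gamma r_a/2$ from $y_a$ or when $\phi_v(y_a)\notin[r_a/2,2r_a]$. Two records *conflict* if $d(y_a,y_b)\le\gamma(r_a+r_b)$.

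Each child $u$ of $v$ has a fixed set of records of $v$, its *footprint*. The members of $u$ are the members of $v$ whose current record is in this footprint. A current record of $v$ is in one of three states.

- It is *used* if it is in the footprint of an existing child.
- It is *blocked* if it is unused and conflicts with a record in such a footprint.
- It is *free* otherwise.

**Carving a child.** Choose a free record, call its point $z_u$, and set the *scale* $\rho_u=\phi_v(z_u)$. Let $n_i$ count the free records within distance $8i\gamma\rho_u$ of $z_u$. Take the least $i\ge0$ with $n_{i+1}\le(1+\xi)n_i$, and make those $n_i$ records the footprint of $u$.

Since $i\le2\ln k/\xi$, each footprint record satisfies
$$d(y_a,z_u)\le\kappa\rho_u,\qquad\rho_u/3\le r_a\le3\rho_u.\tag{3}$$
So the members and reference points of $u$ always lie within $2\kappa\rho_u$ of $z_u$. By (P3), $N_u<3N_v/4$. Also, every child of $u$ has scale at most $4\kappa\rho_u$.

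Suppose $\phi_v(z_u)\in[\rho_u/2,2\rho_u]$, and a current record $b$ conflicts with a footprint record $a$. With $x=d(y_a,y_b)$, we have $r_b\le2(2\rho_u+\kappa\rho_u+x)$ and $x\le\gamma(3\rho_u+r_b)$. Together with (P1), this gives
$$d(y_a,y_b)\le8\gamma\rho_u,\qquad\rho_u/5\le r_b\le5\rho_u.\tag{4}$$
In particular, carving $u$ newly blocks at most $\xi N_u$ records.

Footprints of existing siblings never conflict. So when a child is destroyed, its used records become free.

### A.2 One Round

After the adversary's move, we update reference points, records and members from the root downward. We destroy a child $u$ of $v$, with all its descendants, in the following cases.

- **(D1)** $\phi_v(z_u)\notin[\rho_u/2,2\rho_u]$.
- **(D2)** $u$ is inner and has lost more than $\eta N_u$ members.
- **(D3)** $u$ is a leaf, and the adversary has displaced its token by a total of more than $\gamma\rho_u/10$ since the token was placed.

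The tokens of a destroyed child go to the *pool* of $v$. Initially all tokens are in the root's pool. A cell *holds* the tokens in its pool and those held by its children. It never holds more than its capacity.

While some pool, say that of $v$, is nonempty, we apply the first possible rule.

1. If an inner child is below capacity, pass a token to its pool.
2. If there is a free record, carve a child. If the child is a leaf, give it a token, placed on the track whose record defined $z_u$.
3. Perform a *cleanup*. Group the blocked records by $\lfloor\log_2r_a\rfloor$. Choose a nonempty group $G$ such that the children blocking records of $G$ have total weight at most $6|G|/\eta$. Destroy these children, which frees all of $G$.

Such a group exists. Let $v$ have depth $i$. In Rule 3 all children are full and the pool is nonempty, so
$$\sum_uw_u\le n(q_v-1)<\zeta_iN_v,\qquad\sum_uN_u\le\sum_uw_u/\zeta_{i+1}<(1-2\eta)N_v.$$
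The cell $v$ has at least $(1-\eta)N_v$ members and no free record. So more than $\eta N_v>\eta\sum_uw_u$ records are blocked. By (4), each child blocks records in at most six groups, and averaging gives $G$.

We show below that this process ends. Every token is then in its own leaf.

Consider any non-root cell holding a token. When the token was placed, its track was within $\gamma r_a/2$ of $y_a$ for some record $a$ in that cell's footprint. By (3), (D3) and the decrease of scales with depth, the token is still within $\gamma r_a$ of $y_a$. Any two tokens are held by some pair of distinct siblings, whose footprints do not conflict. So they are at different points, and hence on different tracks.

### A.3 Accounting

Let $\Sigma=\sum_uw_u\rho_u$, summed over all non-root cells created so far. Let $W_v$ be the total movement of the reference points of $v$. A track is a member of at most one cell per depth, so $\sum_vW_v=O(W\log k)$.

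At all times, the children of $v$ satisfy
$$\sum_uw_u\le6N_v.\tag{5}$$
It suffices to check this when a child is created. Each leaf holds a token, so the leaves weigh at most $w_v\le2N_v$. The inner children have disjoint member sets and each retains at least half of its members, so they weigh at most $4N_v$.

Let $E$ be the sum, over all expiries, of the old and new values of $r_a$. During the life of a record, let its track travel $x$ and let $\phi_v(y_a)$ vary by a total of $x'$. At expiry, the old value is at most $2x/\gamma+2x'$, and the new value exceeds the old by at most $x+x'$. Summing over members with (P1) gives
$$E=O(W\log k/\gamma).$$

We now split $\Sigma$ according to the fate of each cell.

- **Still existing, or destroyed with an ancestor.** By (5), such children of the root contribute $O(kD)$. Such children of any other cell $v$ contribute at most $6N_v\cdot4\kappa\rho_v\le w_v\rho_v/4$. The total is at most $\Sigma/4+O(kD)$.
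- **Destroyed by (D1).** The value $\phi_v(z_u)$ has varied by at least $\rho_u/2$. By (P1) and (5), these children of $v$ contribute $O(W_v)$.
- **Destroyed by (D2).** Every lost member is due to the expiry of a record $a$ in a proper ancestor. By (3) and the decrease of scales, the cells that lose this member have scales summing to at most $6r_a$. The contribution is at most $12E/\eta$.
- **Destroyed by (D3).** The contribution is at most $10nV/\gamma$.
- **Destroyed by a cleanup.** By (4), a cleanup contributes at most $\frac{60}\eta\sum_{a\in G}r_a$, and it frees the records of $G$. A record becomes blocked only when it replaces an expired one or when a child is carved. Carving $u$ blocks records whose values $r_a$ sum to at most $5\xi N_u\rho_u\le10\xi w_u\rho_u$. The total is at most $\frac{60}\eta(E+10\xi\Sigma)=60E/\eta+\Sigma/4$.

Adding these bounds and rearranging,
$$\Sigma=O(W\log^4k+nV\log^2k+kD).\tag{6}$$
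This holds at every intermediate moment. Every cell created in round $t$ has $w_u\rho_u\ge2^{-t-1}D$, so only finitely many are created, and the round ends.

It remains to bound the movement of the tokens. By the triangle inequality, we may route a token through $z_u$ whenever it enters a cell $u$ or is released from a destroyed child $u$.

Moving from $z_u$ down to a child's center or to a track costs $O(\rho_u)$. Returning to $z_u$ costs $O(\rho_u)$, plus the token's displacement by the adversary in this round. By (P2), passing from a destroyed child $u$ of $v$ to another child $u'$ costs $O(\rho_u+\rho_{u'})$, plus $3/2$ times the change of $\phi_v(z_u)$ in this round.

A token incurs these two extra terms at most once per round. Since $v$ holds at most $q_v\le2N_v/n$ tokens, the second term totals $O(W_v/n)$ for the cell $v$. A token leaves a cell only when the cell is destroyed, so at most $q_u=w_u/n$ tokens ever enter $u$.

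The total movement is therefore $O(\Sigma/n+V+W\log k/n+hD)$. Substituting (6) and $n=k/(2h)$, and including the initial perturbation, proves the lemma. ∎
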